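\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Sn{{\bf S}_n}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\one{{\bf 1}}
\def\eps{\epsilon}
\def\l{\lambda}
\def\s{\sigma}
\def\w{\omega}
\def\del{\partial}
\def\res{\mathrm{res}}
\def\ad{\mathrm{ad}}
\def\no#1{{:}#1{:}}

\begin{document}

\title{Deformations of second quantized Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the universal graded multiplications on the Fock space of a
Frobenius algebra which obey the exponential law, without assuming
that they come from symmetric group twisted algebras. We classify
the normalized ones. They are given by the equivariant quantum
cohomology of the Hilbert schemes of the plane, by its KdV limit, and
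by one further limit for each integer $m\geq2$. Thus both the
canonical class and the K\"ahler parameter of the Hilbert scheme can be
recovered from associativity. We then construct a new family which is
not normalized. It deforms the class algebras of all symmetric
groups, and the second quantization of every Frobenius algebra, without
using any extra class. In particular it deforms the cohomology rings of
the Hilbert schemes of a K3 surface non--trivially. Its
multiplication operators are generated by a quantized Hill determinant.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Second quantization in the sense of \cite{DMVV} assigns to an object
the sum of its symmetric powers. For a Frobenius algebra $A$ the outcome
is a sequence of commutative Frobenius algebras $A^{[n]}$, whose sum is
a Fock space. These algebras give the orbifold cohomology of symmetric
products \cite{FG} and the cohomology of the Hilbert schemes of a K3
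surface \cite{LS}. They are the invariants of $\Sn$--twisted
Frobenius algebras, and Kaufmann \cite{K} proved that the twisted
algebras are unique up to discrete torsion and parity.

Geometry compares only the invariants, and there it supplies other
multiplications. The cup product on the Hilbert schemes of a general
surface involves the canonical class \cite{L}. Its quantum corrections
involve a K\"ahler parameter \cite{OP}, and by Ruan's conjecture,
proved in \cite{BG,LQ,N}, they interpolate between the Hilbert scheme
and the symmetric product. One is therefore led to ask for the
possible multiplications on the Fock space itself.

We ask only that the multiplication be graded, that it have the
standard unit and metric, and that its three--point function be the
exponential of a universal connected expression. This expression may
contain one class $\kappa\in A$ of middle degree. We call such a rule a
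second quantization. Following \cite{K}, we call it normalized if a
transposition joins two cycles with coefficient one. There are two
main results.

The first is Theorem \ref{classification}: {\em every normalized second
quantization is the quantum product of the Hilbert schemes of the
plane, or one of an explicit list of its limits.} The axioms mention
neither surfaces nor curves, and yet the dependence on the K\"ahler
parameter is forced by them. Besides the KdV limit, the list contains
one cyclotomic product for each $m\geq 2$.

The second is Theorem \ref{new}: {\em without the normalization,
second quantization is not unique, even if no class $\kappa$ is used.}
There is an analytic family of multiplications, equal to the one of
\cite{K} at $\eps=0$, in which a transposition joins an $i$--cycle and
a $j$--cycle with the coefficient
$$
\frac{\s_i\s_j\s_{i+j}}{\s_2},\qquad
\s_k=\sqrt{\frac{\tanh k\eps}{k\tanh\eps}}.
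$$
This deforms all triple Hurwitz numbers at once, preserving both
associativity and the vanishing imposed by the Riemann--Hurwitz
formula. For a K3 surface and $n\geq 3$ the deformed ring is not
isomorphic to that of \cite{LS}. We do not know whether there are
further second quantizations which are not normalized.

The use of multiplication by the transposition class as the basic
operator goes back to \cite{L,LS,QW}. For the cup product on the Hilbert
schemes of the plane, the exponential form of the three--point function
is studied in \cite{GJ,DF,M}. The existence half of the first theorem
rests on orbifold Gromov--Witten theory and on a Hodge integral from
\cite{BP}. The functional equation in its uniqueness half is a lattice
version of one known from the classification of equations of
intermediate long wave type \cite{MNW,ZOOC}. The second theorem was
suggested by the dressing chain \cite{VS} and by the integrals of motion
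of the deformed Virasoro algebra \cite{FR,FKSW}. Its proof is direct and
uses no result of these papers.

In \S1 we give the axioms and translate them into operators. The
normalized case is settled in \S2, and the new family is constructed in
\S3. In \S4 we compare both with the Hilbert schemes. The Appendix proves
a lemma on Schur functions which is needed for both theorems.

\section*{Notation}
The ground field $K$ is algebraically closed of characteristic $0$. In
\S3 and \S4 it is $\C$. A partition $\l$ has size $|\l|$ and length
$\ell(\l)$, and $z_\l$ is the order of the centralizer of a permutation
of this type. We write $p_\l=\prod p_{\l_i}$ and
$p_{-\l}=\prod p_{-\l_i}$. For three partitions of $n$ we put
$$
g=g(\l,\mu,\nu)=\tfrac12\bigl(n+2-\ell(\l)-\ell(\mu)-\ell(\nu)\bigr)
\in\tfrac12\Z .
$$
The sign $\oint$ denotes the constant term, or the mean value over a
product of unit circles.

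\section{Second quantizations}

\subsection{The Fock space}
Let $A$ be a commutative Frobenius algebra with metric $\eta$. Let
$\Delta^m:A\to A^{\otimes m}$ be adjoint to the multiplication, and let
$e\in A$ be the Euler class, i.e.\ the image of $\Delta^2(1)$ under the
multiplication. The Fock space $\bigoplus_nA^{[n]}$ is the symmetric
algebra on symbols $p_k(a)$, $k\geq1$, which are linear in $a\in A$ and
raise $n$ by $k$. Its metric is fixed by requiring that the vacuum
have square $1$ and that the adjoints $p_{-k}(a)$ satisfy
$[p_{-k}(a),p_l(b)]=k\delta_{kl}\eta(a,b)$. The unit of $A^{[n]}$ is to be
$p_1(1)^n/n!$. If $A$ is graded with a metric of degree $d$, then
$p_k(a)$ has degree $\deg a+(k-1)d/2$.

Commutative multiplications on all the $A^{[n]}$ for which the metric is
invariant amount to a symmetric tensor $\tau_A$ in three copies of the
Fock space. We denote their generators by $p,q,r$. The exponential law
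says that $\log\tau_A$ is additive in $A$. A connected tensor built from
the structure maps of $A$ and a class $\kappa\in A$ is $\Delta^m$ of a
monomial in $\kappa$ and $e$. We therefore consider
\begin{equation}\label{tauA}
\tau_A=\exp\sum_{n\geq1}\;\sum_{\l,\mu,\nu\vdash n}
(p_\l q_\mu r_\nu)\bigl(\Delta^{\ell(\l)+\ell(\mu)+\ell(\nu)}
h_{\l\mu\nu}(\kappa,e)\bigr)
\end{equation}
with universal polynomials $h_{\l\mu\nu}$. The multiplication is graded
if $h_{\l\mu\nu}$ has degree $gd$. For $\deg\kappa=d/2$ this
means that
\begin{equation}\label{hom}
h_{\l\mu\nu}=\sum_{0\leq j\leq 2g,\;\;j\equiv2g\;(2)}
h^{(j)}_{\l\mu\nu}\,\kappa^je^{g-j/2},\qquad h^{(j)}_{\l\mu\nu}\in K.
\end{equation}
In particular $h_{\l\mu\nu}=0$ for $g<0$. Nothing is lost by setting
$\kappa=1$, and we usually do so.

For $A$ of rank one, with $e$ an indeterminate and $p_k:=p_k(e)$, the
Fock space is
$$
\Lambda=\bigoplus_n\Lambda_n=K(e)[p_1,p_2,\dots],\qquad
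p_{-k}=ke\,\del/\del p_k .
$$
The sum of the units is $\one=\exp(p_1/e)$, and (\ref{tauA}) reads
$$
\tau=\exp\Bigl(e^{-1}\sum h_{\l\mu\nu}\,p_\l q_\mu r_\nu\Bigr).
$$

\subsection{Definition}\label{def}
A {\em second quantization} is a collection of polynomials of the form
(\ref{hom}), symmetric in $\l,\mu,\nu$, such that the multiplication
defined by $\tau$ on $\prod_n\Lambda_n$ is associative with unit $\one$.
It is {\em pure} if $h^{(j)}=0$ for $j>0$, that is, if $\kappa$ does not
occur.

The condition on the unit says that $h_{\l\mu(1^n)}$ equals $1/n$ for
$\l=\mu=(n)$ and vanishes otherwise.

\subsection{Proposition}\label{allA}
For each second quantization and each pair $(A,\kappa)$, formula
(\ref{tauA}) makes every $A^{[n]}$ a commutative Frobenius algebra.

{\bf Proof.} Associativity is the symmetry of the four--tensor obtained
by contracting two copies of $\tau_A$. By Wick's formula this tensor is
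the exponential of a sum over connected graphs. A graph with $l$ loops
and $m$ legs contributes $\Delta^m(e^l\prod h)$, the product being over
its vertices, times a number which does not depend on $A$. So
associativity follows from universal identities between homogeneous
polynomials in $\kappa$ and $e$. For $\kappa=1$ these are the identities
required in \ref{def}. The statement about the unit follows from
the values of $h_{\l\mu(1^n)}$. \qed

\subsubsection{Example}
The invariants of the algebras of \cite{K} form a pure second
quantization, which we call the {\em standard} one. Here $h_{\l\mu\nu}$
is $e^g$ times the Hurwitz number of connected covers of the sphere with
profiles $\l,\mu,\nu$. For $e=1$ the algebra $\Lambda_n$ is the class
algebra of $\Sn$.

\subsection{Multiplication operators}
Let $\A_w$ be the space of possibly infinite $K$--linear combinations of
the operators $e^ip_\l p_{-\mu}$ with $i\geq0$, $|\l|=|\mu|$ and of
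{\em weight} $2i+\ell(\l)+\ell(\mu)=w$. We identify such an operator with
its normally ordered symbol. The sum $\A=\bigoplus\A_w$ is a graded
algebra, and each coefficient of a product involves only finitely many
coefficients of the factors. Modulo $e$ the product is that of the
symbols, and $e^{-1}[\;,\;]$ induces a Poisson bracket on $\A/e\A$.

Let $\res X$ be obtained from the symbol $X$ by setting $p_{-k}=0$ for
$k\geq2$. Then $X\one=(\res X)|_{p_{-1}=1}\one$, so that $X\one$ and
$\res X$ determine each other.

Fix a second quantization and let $\Theta(r)$ be the multiplication by
the vector $\exp(\sum_{k\geq2}r_kp_k/ke)\one$. Its kernel is
$\tau|_{r_1=1}$. The symbol of an operator is its kernel divided by the
kernel of the identity. Therefore
\begin{equation}\label{Theta}
\Theta(r)=\no{\exp\Bigl(e^{-1}\sum_\nu H_\nu r_\nu\Bigr)},\qquad
H_\nu=\sum_{n\geq|\nu|}\;\sum_{\l,\mu\vdash n}
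h_{\l,\mu,\nu\cup1^{n-|\nu|}}\,p_\l p_{-\mu},
\end{equation}
where $\nu$ runs over the non--empty partitions without parts equal to
$1$. The numbers $h^{(j)}$ make up the part of $H_\nu$ of weight
$|\nu|-\ell(\nu)+2-j$.

Let $Y_\nu$ be $e^{\ell(\nu)}$ times the coefficient of $r_\nu$ in
$\Theta(r)$. The $Y_\nu$ are commuting elements of $\A$, and
\begin{equation}\label{Y}
Y_\nu=\sum_{j\geq0}Y_\nu^{(j)},\qquad
Y_\nu^{(j)}\in\A_{|\nu|+\ell(\nu)-j},\qquad
\res Y_\nu=z_\nu^{-1}p_\nu p_{-1}^{|\nu|}.
\end{equation}

\subsection{Definition}
The {\em twist operator} is $H:=H_{(2)}=Y_{(2)}$. By (\ref{hom}), the
symmetry and the unit axiom it has the form
$$
H=\frac12\sum_{i,j\geq1}c_{ij}\,(p_{i+j}p_{-i}p_{-j}+p_ip_jp_{-i-j})
+\frac12\sum_{k\geq1}\w_k\,p_kp_{-k}
$$
with $c_{ij}=c_{ji}\in K$, $\w_k\in K$, $c_{11}=1$ and $\w_1=0$. We call
$\w$ the {\em dispersion}. The second quantization is {\em normalized}
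if all $c_{ij}=1$.

This is the counterpart on the invariants of the normalization of the
cocycles on transversal pairs in \cite{K}. The standard second
quantization is normalized with $\w=0$. Its twist operator is the
cut--and--join operator
$$
H^0=\frac16\oint\no{\phi^3},\qquad\phi(z)=\sum_{k\neq0}p_kz^k.
$$

\subsection{Lemma}\label{rigid}
If $X\in\A_w$ commutes with $H^0$ and $\res X=0$, then $X=0$.

The proof is given in the Appendix. The bound on the weight is
essential, since $H^0$ has multiple eigenvalues.

\section{Normalized second quantizations}

\subsection{Theorem}\label{classification}
A normalized second quantization is determined by its dispersion. The
dispersions which occur are exactly the following, where $b\in K$.
\begin{itemize}
\item[i)] $\w_k=b\,w_k(Q)$, where $Q\in K$ is not a root of unity and
$$
w_k(Q)=k\,\frac{1+Q^k}{1-Q^k}-\frac{1+Q}{1-Q}.
$$
\item[ii)] $\w_k=b\,(k^2-1)$.
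\item[iii)] $\w_k=b$ if $m\mid k$ and $\w_k=0$ otherwise, for an integer
$m\geq2$.
\end{itemize}
In particular the standard second quantization is the only one which is
both pure and normalized.

The proof is completed in \ref{endproof}.

\subsection{Proposition}\label{poly}
In a normalized second quantization each $h^{(j)}_{\l\mu\nu}$ is a
universal homogeneous polynomial of degree $j$ in the $\w_k$, with
rational coefficients. The set of dispersions is stable under scaling,
and it is defined by polynomial equations over $\Q$ which do not depend
on $K$.

{\bf Proof.} Write $H=H^0+\Omega$ with $\Omega\in\A_2$. Then
$$
[H^0,Y_\nu^{(j)}]=-[\Omega,Y_\nu^{(j-1)}],
$$
and $\res Y_\nu^{(j)}$ is given by (\ref{Y}); it vanishes for $j>0$.

By Lemma \ref{rigid} the map $X\mapsto([H^0,X],\res X)$ is injective on
$\A_w$. Each coefficient of the image is a finite rational combination of
coefficients of $X$. These combinations span the space of all finite
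combinations. Otherwise some non--zero linear form on that space, which
is the same thing as a non--zero element of $\A_w$, would vanish on all
of them. Hence each coefficient of $X$ is a fixed finite rational
combination of coefficients of $[H^0,X]$ and $\res X$.

By induction the coefficients of $Y_\nu^{(j)}$ are universal homogeneous
polynomials of degree $j$ in $\w$. Taking the logarithm of the symbol in
(\ref{Theta}) gives the same for $h^{(j)}$. Fix such polynomials. A
sequence $\w$ is a dispersion if and only if their values at $\w$ satisfy
the conditions of \ref{def} and reproduce the twist operator
$H^0+\Omega$. These are polynomial equations. Finally, rescaling $\kappa$
rescales $\w$. \qed

\subsection{Proposition}\label{funceq}
For every dispersion $\w$ of a normalized second quantization there is a
sequence $(f_k)$ such that for all $i,j\geq1$ and $n=i+j$
\begin{equation}\label{FE}
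(j\w_i+i\w_j)\,\w_n-n\,\w_i\w_j=f_n-f_i-f_j.
\end{equation}

{\bf Proof.} Decompose $Y_{(3)}=H_{(3)}=G_4+G_3+G_2$ by weight. By
\ref{poly} the part $G_4$ is the same as in the standard case. The known
formula for multiplication by the class of three--cycles (see e.g.\
\cite{LT}) gives
$$
G_4\equiv\frac1{12}\oint\phi^4-\frac18\Bigl(\oint\phi^2\Bigr)^2\mod e.
$$
Put $\psi=\sum_{k\neq0}\w_{|k|}p_kz^k$, so that
$\Omega=\frac14\oint\phi\psi$. The Poisson bracket is
$\{F,G\}=\oint(\nabla F)'\,\nabla G$, where $\nabla$ is the variational
derivative and ${}'=z\del_z$. The element $\oint\phi^2$ is central.
Since the operator $\phi\mapsto\psi'$ is skew, we find
$$
\{H^0,\textstyle\oint\phi^2\psi\}=2\oint\phi^2\phi'\psi,\qquad
\{\Omega,G_4\}=-\frac12\oint\phi^2\phi'\psi.
$$
As $[H^0,G_3]+[\Omega,G_4]=0$, the cubic operator
$C=G_3-\frac14\oint\phi^2\psi$ satisfies $\{H^0,C\}=0$. Thus
$[H^0,C]\in e^2\A_2$. All elements of $\A_2$ are self--adjoint, whereas
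this commutator of self--adjoint operators is skew. So it vanishes.
Moreover $\res C$ is a multiple of $p_2p_{-1}^2=2\,\res H^0$, and Lemma
\ref{rigid} gives $C=cH^0$ with $c\in K$.

The next equation, $[H^0,G_2]+[\Omega,G_3]=0$, now becomes
$$
\tfrac14\{\Omega,\textstyle\oint\phi^2\psi\}=\{G_2-c\Omega,H^0\}.
$$
The bracket with $\sum s_kp_kp_{-k}$ multiplies $p_np_{-i}p_{-j}$ by
$ns_n-is_i-js_j$. Comparing the coefficients of this monomial, we see
that $(\w_i+\w_j+\w_n)(n\w_n-i\w_i-j\w_j)$ has the form of the right
hand side of (\ref{FE}). Subtracting $n\w_n^2-i\w_i^2-j\w_j^2$ proves the
claim. \qed

\subsection{Proposition}\label{exist}
All the sequences listed in Theorem \ref{classification} occur.

{\bf Proof.} Let $\overline{\mathcal H}_j(\l,\mu,\nu)$ be the stack of
connected admissible covers of a genus zero curve, viewed as twisted
stable maps to $B\Sn$, with profiles $\l,\mu,\nu$ and $j$ further ordered
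simple branch points. It has dimension $j$ and the covers have genus
$\gamma=g+j/2$. With ${\bf E}$ the Hodge bundle of the cover, put
$E(t)=\sum_ic_i({\bf E})t^{\gamma-i}$ and
\begin{equation}\label{Hodge}
h_{\l\mu\nu}=\sum_{j\geq0}\frac{u^j}{j!}
\int_{\overline{\mathcal H}_j(\l,\mu,\nu)}E(t_1)E(t_2).
\end{equation}
This is symmetric and homogeneous of degree $2g$ in $t_1,t_2$. So it has
the form (\ref{hom}) with $\kappa=t_1+t_2$, $e=t_1t_2$ and coefficients
in $\Q[[u]]$.

Let a torus act on $\C^2$ with weights $-t_1,-t_2$. In the equivariant
Gromov--Witten theory of $[\C^{2n}/\Sn]$ each connected component of a
cover contributes $E(t_1)E(t_2)/e$. Hence $\tau$ is the three--point
function of the orbifold quantum product at $u$ times the transposition
class. This product is associative and unital \cite{AGV},
\cite[\S\S2,3]{BG}, so (\ref{Hodge}) is a second quantization. It is
normalized because $c_\gamma({\bf E})^2=0$ for $\gamma>0$.

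Its dispersion is given by the evaluation \cite[\S6]{BP}
$$
\sum_{\gamma\geq1}\frac{u^{2\gamma-1}}{(2\gamma-1)!}
\int_{\overline{\mathcal H}_{2\gamma-1}((k),(k),(2,1^{k-2}))}
c_\gamma({\bf E})c_{\gamma-1}({\bf E})
=\frac12\Bigl(\cot\frac u2-k\cot\frac{ku}2\Bigr).
$$
Thus $\w_k=\sqrt{-1}\,w_k(Q)$ with $Q=\exp(\sqrt{-1}\,u)$. This $Q$ is
transcendental, so the equations of Proposition \ref{poly} hold for
$b\,w(Q)$ identically in $b$ and $Q$. This gives i).

The equations persist in limits. For $Q\to1$ we have
$w_k(Q)/(1-Q)\to(k^2-1)/6$. If $\zeta$ is a primitive $m$--th root of
unity and $Q\to\zeta$, then $(1-Q/\zeta)w_k(Q)$ tends to $2$ for
$m\mid k$ and to $0$ otherwise. This gives ii) and iii). \qed

\subsection{Proof of Theorem \ref{classification}}\label{endproof}
It remains to show that a non--zero solution of (\ref{FE}) with $\w_1=0$
is on the list. The sequences on the list do solve (\ref{FE}), by
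\ref{funceq} and \ref{exist}.

Subtracting a linear function from $f$, we may assume $f_1=0$. The case
$i=1$ then says that $f_n=f_{n-1}+\w_{n-1}\w_n$. For $2\leq i\leq n-2$
equation (\ref{FE}) becomes
\begin{equation}\label{LM}
L_{n,i}\,\w_n=M_{n,i},\qquad L_{n,i}=(n-i)\w_i+i\w_{n-i}-\w_{n-1},
\end{equation}
where $M_{n,i}$ is a polynomial in $\w_2,\dots,\w_{n-1}$. So $\w_n$ is
determined by its predecessors as soon as one $L_{n,i}$ is non--zero.

{\sc Case $\w_2\w_3=0$.} Let $m$ be minimal with $\w_m\neq0$ and scale so
that $\w_m=1$. Then $\w$ agrees with iii) up to the index $\max(m,3)$.
Assume that it does so below $n$. If $n=m+1\geq4$, then $L_{n,2}=-1$. If
$n\geq m+2$, then $L_{n,m}=n-m+m\w_{n-m}-\w_{n-1}$ is a positive integer.
By induction $\w$ is of type iii).

{\sc Case $\w_2\w_3\neq0$ and $\w_3/\w_2=8/3$.} After scaling, $\w$ agrees
with $k^2-1$ for $k\leq3$. For that sequence $L_{n,2}=n(n-3)$, so $\w$ is
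of type ii).

{\sc The remaining case.} We have
$$
w_2=\frac{1-Q}{1+Q},\qquad\frac{w_3}{w_2}=\frac{2(1+Q)^2}{1+Q+Q^2}.
$$
So after scaling there is a $Q\in K$ with $Q^2\neq1$, $Q^3\neq1$ and
$\w_k=w_k(Q)$ for $k\leq3$. Let $n\geq4$ and assume that $Q^k\neq1$ and
$\w_k=w_k(Q)$ for $1\leq k<n$. Then
$$
L_{n,i}=2(1-Q^n)(a_i-a_1),\qquad
a_i=\frac{i(n-i)}{(1-Q^i)(1-Q^{n-i})}.
$$
The $a_i=a_{n-i}$ are not all equal. Otherwise $Q^i+Q^{n-i}$ would be a
quadratic function of $i$ for $0\leq i\leq n$, whereas its third
difference at $i=0$ is $(Q-1)^3(1-Q^{n-3})\neq0$. Choose $i$ with
$a_i\neq a_1$.

The identity $M_{n,i}=L_{n,i}w_n$ holds between rational functions of
$Q$. If $Q^n=1$, it gives $M_{n,i}=4n(a_i-a_1)\neq0$, while $L_{n,i}=0$.
This contradicts (\ref{LM}). Hence $Q^n\neq1$, $L_{n,i}\neq0$ and
$\w_n=w_n(Q)$. So $\w$ is of type i). \qed

\section{A new family of second quantizations}

For real $\eps>0$ and $k\geq1$ let $\s_k$ be the positive square root of
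$\tanh(k\eps)/(k\tanh\eps)$. It is analytic at $\eps=0$, with value $1$.

\subsection{Theorem}\label{new}
For $\eps>0$ and $\beta\in\C$ there is a second quantization with
$$
c_{ij}=\frac{\s_i\s_j\s_{i+j}}{\s_2},\qquad\w_k=\beta\,(1-\s_k^2).
$$
Each $h^{(j)}_{\l\mu\nu}$ is $\beta^j$ times a function of $\eps$, so it
is pure for $\beta=0$. The family extends analytically to $\eps=0$, where
it is the standard second quantization.

We will write down sufficiently many operators which commute with the
prescribed twist operator $H$, and then recover the multiplication from
them. The proof is completed in \ref{endnew}.

\subsection{Notation}
We treat $\beta$ as a central variable of weight $1$. For $k\in\Z$ put
$$
\rho=\exp(-2\eps),\qquad
\pi_k=\frac{1-\rho^k}{1+\rho^k}=\tanh k\eps,\qquad
d_k=\rho^{k/2}+\rho^{-k/2}.
$$
These numbers satisfy
\begin{equation}\label{add}
\frac{\rho^{-a-b}-\rho^{a+b}}{d_ad_bd_{a+b}}=\frac{\pi_a+\pi_b}2 .
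\end{equation}
Set $T_k=\sqrt{\pi_1}\,d_k\s_{|k|}\,p_k$ for $k\neq0$ and
$T_0=-\sqrt{\pi_1}\,\s_2\beta$. Then
$[T_{-k},T_k]=e(\rho^{-k}-\rho^k)$, and
$$
W:=\frac16\sum_{a+b+c=0}\frac{\no{T_aT_bT_c}}{d_ad_bd_c}
=\pi_1^{3/2}\s_2\Bigl(H-\frac\beta2\sum_{k\geq1}p_kp_{-k}\Bigr)
+\frac{T_0^3}{48}.
$$
The operator $\sum p_kp_{-k}$ is a scalar on each $\Lambda_n$. So an
element of $\A[\beta]$ commutes with $H$ if and only if it commutes with
$W$. We write $T(z)=\sum T_kz^k$ and $\del_k=\del/\del T_k$.

\subsection{Definition}
For $n\geq1$ define a form of degree $n$ in commuting variables $T_k$ by
$$
F_n=\sum_{k_1<\dots<k_n}
\frac{\det(T_{k_i-k_j})_{i,j=1}^n}{\prod_i(\rho^{k_i}+\rho^{-k_i})},
$$
where the $k_i$ run over $\Z$. These are the terms of the Hill
determinant of the difference operator
$y(z)\mapsto y(\rho z)+y(z/\rho)+T(z)y(z)$. We quantize them by
$$
I_n=\cQ(F_n),\qquad
\cQ(F)=\no{\exp\Bigl(-\frac e2\sum_{k\in\Z}\rho^{|k|}\del_k\del_{-k}
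\Bigr)F}.
$$
The coefficients of $F_n$ are bounded, so each coefficient of $I_n$ is
an absolutely convergent sum. Thus $I_n$ is an element of $\A[\beta]$ of
weight $n$. It is self--adjoint, since $F_n$ is invariant under
$T_k\mapsto T_{-k}$.

\subsection{Lemma}\label{det}
Let
$$
S(x)=(1-x)(1-x^{-1})\prod_{j\geq1}
\bigl((1-\rho^jx)(1-\rho^jx^{-1})\bigr)^{2(-1)^j}
$$
and $P(z_1,\dots,z_n)=\prod_{i<j}S(z_i/z_j)$. Then $F_n$ is a constant
multiple of
$$
\oint P(z_1,\dots,z_n)\,T(z_1)\cdots T(z_n).
$$
In particular its coefficients are absolutely summable.

{\bf Proof.} We have $S(x)=S(1/x)=S(\rho^2x)$. On the elliptic curve
$\C^*/\rho^{2\Z}$ the function $S$ has a double zero at $1$ and a double
pole at $\rho$. Consider
$$
\K(x)=\sum_{k\in\Z}\frac{x^k}{\rho^k+\rho^{-k}}
=\frac12+\sum_{j\geq0}(-1)^j\Bigl(\frac{\rho^{2j+1}x}{1-\rho^{2j+1}x}
+\frac{\rho^{2j+1}x^{-1}}{1-\rho^{2j+1}x^{-1}}\Bigr).
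$$
It has simple poles at the odd powers of $\rho$, and
$\K(\rho^2x)=-\K(x)$. By the Cauchy--Binet formula
\begin{equation}\label{Fred}
F_n=\frac1{n!}\oint\det\bigl(\K(z_i/z_j)\bigr)\,T(z_1)\cdots T(z_n).
\end{equation}
What remains is a case of the determinant formula of Frobenius. As a
function of $z_1$ the determinant is elliptic, with at most double poles
at the points $\rho z_j$, $j>1$. It is symmetric and vanishes for
$z_1=z_j$, so it vanishes there to second order. Its quotient by $P$ is
thus independent of $z_1$, and by symmetry it is constant. \qed

\subsection{Lemma}\label{comm}
For a form $F$ with absolutely summable coefficients,
$$
[W,\cQ(F)]=\frac e2\,\cQ(VF+e\,\cL F),
$$
where
$$
V=\sum_{a,b\in\Z}\pi_aT_aT_b\,\del_{a+b},\qquad
\cL=\sum_{a,b\in\Z}\pi_aT_{a+b}\,\del_a\del_b .
$$

{\bf Proof.} Moving the variable $T_k$ through the exponential in $\cQ$
replaces it by $T_k+e\rho^{|k|}\del_{-k}$. Together with the commutation
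relations this gives, for both signs of $k$,
$$
T_k\,\cQ(F)=\cQ\bigl((T_k+e\rho^k\del_{-k})F\bigr),\qquad
\cQ(F)\,T_k=\cQ\bigl((T_k+e\rho^{-k}\del_{-k})F\bigr).
$$
Apply this to a monomial $T_aT_bT_c$ of $W$. A derivative can act on
another factor of the monomial only if one index is zero, and the
resulting terms are the same for left and right multiplication. The
terms with no derivative also agree, and so do those with three
derivatives because $a+b+c=0$. Hence the commutator acts on $F$ by
$$
\sum_{a+b+c=0}\frac1{d_ad_bd_c}\Bigl(
\frac e2(\rho^c-\rho^{-c})\,T_aT_b\,\del_{-c}
+\frac{e^2}2(\rho^{b+c}-\rho^{-b-c})\,T_a\,\del_{-b}\del_{-c}\Bigr).
$$
By (\ref{add}) this is $\frac e2(V+e\cL)$. Since the $\pi_a$ are bounded,
the sum over the monomials of $W$ converges absolutely in each
coefficient. \qed

\subsection{Proposition}\label{integrals}
We have $VF_n=\cL F_n=0$. The operators $I_n$ commute with $H$ and with
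each other.

{\bf Proof.} Let $\Pi(x)=\sum_k\pi_kx^k$, a distribution on the unit
circle with $\Pi(1/x)=-\Pi(x)$. Expanding the logarithm of the product
for $S$ shows that $\Pi$ is the principal value of $-x\del_x\log S(x)$.
In particular $(1-x)\Pi(x)$ is an analytic function. We use the
integral of Lemma \ref{det}.

{\sc The operator $\cL$.} We have
$\sum_{a,b}\pi_aT_{a+b}z_1^az_2^b=\Pi(z_1/z_2)T(z_2)$. After
symmetrizing in $z_2,\dots,z_n$ we see that $\cL F_n$ is a multiple of
$$
\oint P\cdot\sum_{i>1}\Pi(z_1/z_i)\;T(z_2)\cdots T(z_n)
=-\oint z_1\frac{\del P}{\del z_1}\;T(z_2)\cdots T(z_n).
$$
The integral over $z_1$ vanishes.

{\sc The operator $V$.} It is the derivation which sends $T(z)$ to
$T(z)\oint\Pi(z/y)T(y)$, the integral being over $y$. So $VF_n$ is a
multiple of $\oint R\;T(z_0)\cdots T(z_n)$ with
$$
R=\sum_{a=0}^nP_a\sum_{i\neq a}\Pi(z_a/z_i)
=\sum_{a<i}(P_a-P_i)\,\Pi(z_a/z_i).
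$$
Here $P_a$ is $P$ evaluated on the variables other than $z_a$. Since
$P_a-P_i$ vanishes for $z_a=z_i$, the distribution $R$ is an analytic
function, and we may compute it at distinct points $z_0,\dots,z_n$.

On the elliptic curve consider the differential
$\prod_{i=0}^nS(y/z_i)^{-1}\,dy/y$. Its only poles are the $z_a$. Since
$S(x)=S(1/x)$, we have $S(x)^{-1}=C(\log x)^{-2}+O(1)$ near $x=1$, with
$C\neq0$. The residue at $z_a$ is therefore
$$
C\prod_{i\neq a}S(z_a/z_i)^{-1}\sum_{i\neq a}\Pi(z_a/z_i).
$$
The residues add up to zero. Multiplying by $P(z_0,\dots,z_n)$ gives
$R=0$.

{\sc Commutativity.} By Lemma \ref{comm} the $I_n$ commute with $W$. The
coefficient of $T_0$ in $W-T_0^3/48$ is diagonal in the basis $p_\l$,
with eigenvalues $\frac e2\sum_i\pi_{\l_i}$. As functions of $\rho$ the
$\pi_k$, $k\geq1$, are linearly independent, since $\pi_k$ is the first
one with poles at the primitive $2k$--th roots of unity. Hence for
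transcendental $\rho$ the operator $W$ has simple spectrum on each
homogeneous component of $\Lambda$, over the algebraic closure of
$\C(\beta,e)$. For such $\rho$ the $I_n$ commute with each other. By
continuity they do so for all $\rho\in(0,1)$. \qed

\subsection{Lemma}\label{onto}
Let $\B=\C[e,I_1,I_2,\dots]$. Then $\res$ maps $\B$ onto
$\res(\A[\beta])$, in each weight.

{\bf Proof.} The target is the polynomial ring in $e$, $y_1=T_0$ and
$y_n=T_{n-1}T_{-1}^{n-1}$, $n\geq2$, where $y_n$ has weight $n$. Modulo
$e$ the map $\res$ is multiplicative, and
$$
\res I_n\equiv C_ny_n+(\text{a polynomial in }y_1,\dots,y_{n-1}).
$$
The monomial $y_n$ occurs in $\det(T_{k_i-k_j})$ only if the $k_i$ are
consecutive, and then it comes from a single $n$--cycle. Therefore
\begin{equation}\label{Cn}
C_n=(-1)^{n-1}\sum_{k\in\Z}\;\prod_{j=0}^{n-1}
\frac1{\rho^{k+j}+\rho^{-k-j}}\neq0 .
\end{equation}
So $\res$ is surjective modulo $e$, and hence surjective by induction on
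the weight. \qed

\subsection{Proof of Theorem \ref{new}}\label{endnew}
{\sc The multiplication.} Work over $\C(\beta,e)$. By \ref{integrals} and
\ref{onto}, $\B$ acts on $\Lambda_n$ by commuting self--adjoint
operators, and the component of $\one$ is a cyclic vector. Thus
$(X\one)\cdot(X'\one):=XX'\one$ makes $\Lambda_n$ a commutative Frobenius
algebra. The multiplication operators are exactly the operators which
commute with $\B$. In particular $H$ is the multiplication by
$H\one=\frac12p_2\one$, so it is the twist operator. Let $\tau$ be the sum
of the three--point functions, and define $h_{\l\mu\nu}\in\C(\beta,e)$ as
the coefficients of $e\log\tau$. We have to show that they are of the
form (\ref{hom}), with $\beta$ in place of $\kappa$.

{\sc The exponential law.} Give $r_k$ the weight $1-k$. Let
$X=\sum_\nu X_\nu r_\nu$, with $\nu$ as in (\ref{Theta}) and
$X_\nu\in\B$, be homogeneous of weight $2$. By Wick's formula
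$$
\exp(X/e)=\no{\exp(\Phi/e)},\qquad\Phi=\sum_\nu\Phi_\nu r_\nu,
$$
where $\Phi/e$ is the sum over the connected diagrams. A connected
diagram with $v$ vertices has at least $v-1$ contractions, each of which
carries a factor $e$. So $\Phi_\nu$ lies in $\A[\beta]$, and it has weight
$|\nu|-\ell(\nu)+2$. Moreover $\Phi_\nu-X_\nu$ depends only on the
$X_{\nu'}$ with $\ell(\nu')<\ell(\nu)$. By Lemma \ref{onto} we can choose
the $X_\nu$ successively so that
$$
\res\Phi=\sum_{k\geq2}r_k\,p_kp_{-1}^k/k .
$$
Then $\exp(X/e)$ is a multiplication operator which has the same value
on $\one$ as $\Theta(r)$. So the two agree, and $H_\nu=\Phi_\nu$. Hence
$h_{\l\mu\nu}$ is a polynomial in $\beta$ and $e$ of weight $2g$, as
required.

{\sc The limit $\eps\to0$.} For transcendental $\rho$ the operator $H$ has
simple spectrum, so it generates each algebra $\Lambda_n$. The structure
constants are then fixed rational functions of the matrix entries of
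$H$. It follows that the coefficients of $Y_\nu$, which are continuous
for $\eps>0$, are meromorphic at $\eps=0$.

We claim that for fixed $\nu$ their pole orders are bounded. By
(\ref{Fred}) the coefficients of $F_n$ are $O(\eps^{-n})$ uniformly,
because $|\K|\leq\K(1)=O(1/\eps)$ on the circle. Also
$\sum\rho^{|k|}=O(1/\eps)$. The ratios $T_k/p_k$ and $T_0/\beta$ are of
exact order $\sqrt\eps$, and by (\ref{Cn}) $1/C_n$ stays bounded. The
construction of $Y_\nu$ from the $I_n$ takes finitely many products and
divisions by the $C_n$. So each coefficient of $Y_\nu$ is $O(\eps^{-M})$,
with $M$ depending only on $\nu$.

Suppose that the largest pole order $m$ is positive. Since $H=H^0$ at
$\eps=0$, the coefficient of $\eps^{-m}$ in $Y_\nu$ commutes with $H^0$.
By (\ref{Y}) it is killed by $\res$. Lemma \ref{rigid}, applied to the
coefficient of each power of $\beta$, shows that it vanishes, which is a
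contradiction. So the family is analytic at $\eps=0$. Its value there is
normalized with dispersion zero, and by \ref{poly} it is the standard
one. \qed

\subsubsection{Example}
For $\beta=0$ the operator $D=H/e$ satisfies $D^3=(3+6\s_3^2)\,e\,D$ on
$\Lambda_3$. For $\eps=0$ and $e=1$ its eigenvalues are $3,0,-3$, those of
the class of transpositions in ${\bf S}_3$.

\subsubsection{Remark}
We have $1-\s_k^2=\eps^2(k^2-1)/3+O(\eps^4)$. If $\eps\to0$ with
$\beta\eps^2$ fixed, the twist operator therefore tends to that of case
ii) of Theorem \ref{classification}.

\subsubsection{Remark}
The vector field $V$ is the dressing chain of \cite{VS}, with the shift
of the lattice realized as $z\mapsto\rho z$. The commutators of the $T_k$
are the constant part of the $q$--Virasoro bracket of \cite{FR}.
Integrals of products of currents against elliptic kernels appear in
\cite{FKSW} for the deformed Virasoro algebra. What the proof above
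needs is that such integrals exist in the Heisenberg algebra itself,
with weight exactly $n$, and that they generate.

\section{Comparison with Hilbert schemes}

\subsection{The plane}
By \cite{OP,BG} the product (\ref{Hodge}) agrees, after a rescaling of the
Nakajima basis, with the small equivariant quantum product of
$\mathrm{Hilb}^n(\C^2)$ at the K\"ahler parameter $-Q$. In the
normalization of Theorem \ref{classification} i) one has $b=t_1+t_2$ and
$e=-t_1t_2$. The value $Q=0$ gives the cup product, whose structure
constants are the Jack connection coefficients of \cite{GJ}, see
\cite{M}. The multiplication operators for general $Q$ form the quantum
intermediate long wave hierarchy \cite[\S14.2]{MO}, and the twist
operator in case ii) is the quantum KdV Hamiltonian.

The quantum product has poles at the roots of unity $Q\neq1$, and the
products iii) are its leading terms there. Proposition \ref{poly} shows
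that the coefficient of $b^j$ has poles of order at most $j$. It also
shows that the limiting product depends only on the order of the root.

\subsection{K3 surfaces}
Let $A=H^*(Z,\C)$ for a K3 surface $Z$. By \cite{LS,FG} the standard
algebra $A^{[n]}$ is isomorphic to $H^*(\mathrm{Hilb}^nZ,\C)$. Let
$A^{[n]}_\eps$ be the graded Frobenius algebra given by Theorem \ref{new}
for $\beta=0$.

\subsubsection{Proposition}
For $n\geq3$ and $\eps>0$ the graded algebra $A^{[n]}_\eps$ is not
isomorphic to $A^{[n]}$.

{\bf Proof.} The part of degree two is $H^2(Z)\oplus\C\delta$, where
$\delta$ is the transposition class. On it consider the form
$a\mapsto\langle a^{2n},1\rangle$. For $\eps=0$ this is the $n$--th power
of a quadratic form, by the Fujiki relation. We show that for $\eps>0$
it is not.

By the unit axiom, multiplication by $\alpha\in H^2(Z)$ does not depend
on $\eps$. So the terms of order at most two in $\delta$ do not depend on
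$\eps$ either. An $n$--th power of a quadratic form which is non--zero
on $H^2(Z)$ is determined by these terms. It therefore suffices to see
that $\langle\alpha^{2n-4}\delta^2,\delta^2\rangle$ differs from its value
at $\eps=0$.

We have $\delta^2=x+c_{12}y$ with $x$ and $y$ independent of $\eps$. Here
$x$ lies in the sectors of type $(1^n)$ and $(2,2,1^{n-4})$, and $y$ is a
non--zero multiple of the three--cycle class. The number in question is
thus a constant plus $c_{12}^2\langle\alpha^{2n-4}y,y\rangle$. The last
pairing is a non--zero multiple of
$\int_{Z^{n-2}}(3\alpha_1+\alpha_2+\dots+\alpha_{n-2})^{2n-4}$, which is
non--zero if $\alpha^2\neq0$. Finally $c_{12}^2=\s_3^2<1$. \qed

\subsection{Remark}
These algebras do not contradict \cite{K}, where the multiplication is
required to lift to the $\Sn$--twisted algebra with its given sectors.
They show that this requirement cannot be replaced by universality and
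the exponential law. The classification of all possible coefficients
$c_{ij}$ remains open.

\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{subsection}{0}
\section*{Appendix A}

\subsection{Proof of Lemma \ref{rigid}}
By homogeneity we may set $e=1$. The Schur functions $s_\l$ then form an
orthonormal basis. The operator $p_1$ adds a box in all possible ways,
and $H^0s_\l=c(\l)s_\l$, where $c(\l)$ is the sum of the contents of the
boxes of $\l$. Every $s_\l$ occurs in $\one$, and $X\one=0$. It is
therefore enough to show that $X$ is diagonal.

For $N=w+1$ we have
\begin{equation}\label{nil}
[H^0,X]=0,\qquad\ad(p_1)^NX=\ad(p_{-1})^NX=0 .
\end{equation}
We prove that any degree preserving operator satisfying (\ref{nil}) is
diagonal. Let $X_{\l\mu}$ be its matrix entries and let $f^{\xi/\l}$ count
the standard tableaux of shape $\xi/\l$. For $|\xi|=|\mu|+N$ we have
\begin{equation}\label{entry}
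\sum_{t=0}^N(-1)^t\binom Nt\sum_{\tilde\l,\tilde\mu\,\vdash|\mu|+t}
f^{\xi/\tilde\l}\,X_{\tilde\l\tilde\mu}\,f^{\tilde\mu/\mu}=0 ,
\end{equation}
and only pairs with $c(\tilde\l)=c(\tilde\mu)$ contribute.

{\sc The first row is preserved.} Suppose that $X_{\l\mu}\neq0$ and
$\l_1>\mu_1$. Let $\xi$ be $\l$ with $N$ boxes added to its first row. A
non--zero term of (\ref{entry}) satisfies
$$
c(\xi/\tilde\l)+c(\tilde\mu/\mu)=c(\xi)-c(\mu)=\sum_{s=0}^{N-1}(\l_1+s).
$$
The added boxes have larger contents than all other boxes of $\xi$. Hence
$$
c(\xi/\tilde\l)\leq\sum_{s=t}^{N-1}(\l_1+s),\qquad\text{while}\qquad
c(\tilde\mu/\mu)\leq\sum_{s=0}^{t-1}(\mu_1+s).
$$
This forces $t=0$ and $\tilde\l=\l$. So (\ref{entry}) says that
$X_{\l\mu}=0$, a contradiction. The transpose of $X$ also satisfies
(\ref{nil}). Thus $X_{\l\mu}\neq0$ implies $\l_1=\mu_1$.

{\sc Removing the first row.} Let $|\bar\l|=|\bar\mu|$ and
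$a\geq\max(\bar\l_1,\bar\mu_1)$. Take $\mu=(a,\bar\mu)$ and
$\xi=(a+N,\bar\l)$ in (\ref{entry}). Then
$\tilde\l_1\geq a+t\geq\tilde\mu_1$. By the first step only
$\tilde\l=(a+t,\bar\l)$ and $\tilde\mu=(a+t,\bar\mu)$ contribute. So the
$N$--th difference of $X_{(a,\bar\l),(a,\bar\mu)}$ with respect to $a$
vanishes, and for all such $a$
$$
X_{(a,\bar\l),(a,\bar\mu)}=\sum_{i<N}a^iX^{(i)}_{\bar\l\bar\mu}.
$$
This defines degree preserving operators $X^{(i)}$. They commute with
$H^0$, because $c(a,\bar\l)=\binom a2+c(\bar\l)-|\bar\l|$.

They also satisfy the other two equations of (\ref{nil}). Indeed, take
$\xi$ and $\mu$ in (\ref{entry}) with the same large first row $a$. All
partitions which contribute have first row $a$. So the equation says that
an entry of $\sum_ia^i\ad(p_1)^NX^{(i)}$ vanishes for all large $a$. The
same applies to the transposes.

We conclude by induction on $|\l|$, for all operators satisfying
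(\ref{nil}) at once. If $X_{\l\mu}\neq0$, then $\l=(a,\bar\l)$,
$\mu=(a,\bar\mu)$ and some $X^{(i)}_{\bar\l\bar\mu}\neq0$. Hence
$\bar\l=\bar\mu$. \qed

\end{document}
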